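# Charge clogging at all temperatures and universal onset of doping in the one-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the junction of a half-filled and a doped Hubbard chain within generalized hydrodynamics. A clogged region, which lies inside the light cone but carries no charge current, has been established analytically only for a half-filled side at infinite temperature. We prove that it exists at every nonzero temperature, repulsion and magnetic field, and we give a condition under which it contains the stationary state. At low temperature $T$ and zero field its width is of order $T^{1/3}e^{-2\Delta/3T}$, where $2\Delta$ is the Mott gap. Doping sets in at its edge with a universal exponent. At distance $\delta$ from the edge the integrated hole density is $\delta^{\alpha-1+o(1)}$, where $\alpha\approx2.5434$ solves $\alpha\cot\pi\alpha+\cot(\pi/\alpha)=0$. For expansion into the vacuum the hole density itself is $\delta^{\alpha-2+o(1)}$.

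## I. Introduction

Integrable chains have stable quasiparticles, and their large-scale dynamics is described by generalized hydrodynamics (GHD) [1,2]. A standard application is the partitioning protocol. Two equilibrium states are joined at $x=0$, and the local state then depends only on the ray $\xi=x/t$.

The one-dimensional Hubbard model is solvable by the Bethe ansatz [3,4], and its GHD was formulated by Ilievski and De Nardis [5]. Nozawa and Tsunetsugu found a *clogged region* next to a half-filled reservoir, where energy flows but charge does not [6]. They proved its existence for a reservoir at infinite temperature. At finite temperature they observed it numerically and fitted its width by an exponential. They later found numerically that it can contain $\xi=0$ [7]. Piroli *et al.* had described a related phenomenon in the XXZ chain [8], and charge–energy separation has also been studied in the sine-Gordon model [9]. To our knowledge, these observations on the Hubbard model have not been proved at finite temperature, and the profile at the edge of the region has not been determined.

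In this paper we prove clogging at every nonzero temperature, Eq. (12), and a sufficient condition for stationary clogging, Eq. (13). We then determine the low-temperature width, Eq. (15), and the exponent of the edge, Eqs. (17) and (18). As in Refs. [6,7], the GHD equations are our starting point. We do not derive them from the microscopic dynamics.

Three ideas come from elsewhere. Hübner and Doyon treated GHD as a contraction problem [10]. Continuum limits of long strings appear in the theory of superdiffusion [11]. Our control of decay rates adapts Almgren's frequency function and the three-annulus argument [12].

Sections II and III set up the model and the protocol. Section IV treats the clogged region, Sec. V its low-temperature width, and Sec. VI its edge. Section VII concludes, and the Appendices contain the technical proofs.

## II. The model and its thermal states

The Hamiltonian is

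$$\hat H=-\sum_{j,\sigma}(\hat c^\dagger_{j\sigma}\hat c_{j+1,\sigma}+{\rm H.c.})+4u\sum_j\left[(\hat n_{j\uparrow}-\tfrac12)(\hat n_{j\downarrow}-\tfrac12)-\tfrac14\right]-\mu\hat N-2B\hat S^z ,$$

with $u>0$. A macrostate is specified by filling functions with values in $[0,1]$. These are $\vartheta_0(k)$ for real $k$, $\vartheta_a(\Lambda)$ for $\Lambda$ strings, and $\vartheta_{-a}(\Lambda)$ for $k$-$\Lambda$ strings, with $a\ge1$.

Thermal fillings are even and continuous, with $0<\vartheta_0<1$. Appendix A shows that

$$(a+e^{2\beta})^{-2}\le\vartheta_{-a}\le(a+1)^{-2}\quad(\mu=0),\qquad \vartheta_{-a}\le\frac{\sinh^2\beta\mu}{\sinh^2(a+1)\beta\mu}\quad(\mu<0).\tag{1}$$

The left state is thermal with $\mu_{\rm L}=0$, any $0\le\beta_{\rm L}<\infty$, and any field. The right state is either thermal with $\beta_{\rm R}\mu_{\rm R}<0$, or the vacuum $\vartheta^{\rm R}=0$. At $\beta=0$ the products $\beta\mu$ and $\beta B$ are held fixed.

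Below, $c$ and $C$ are positive constants, $f\asymp g$ means $cg\le f\le Cg$, and $[f]^\pm=\max(\pm f,0)$.

## III. Hydrodynamic equations for the partitioning protocol

### A. String chains

We use the kernels

$$s=\frac1{4u}\,{\rm sech}\frac{\pi\Lambda}{2u},\qquad K_a=\frac{au/\pi}{\Lambda^2+a^2u^2},\qquad W=s\star K_1 ,$$

where $\star$ denotes convolution. Each family of strings obeys a *chain* of equations with a source $S$:

$$Y_a=s\star(G_{a-1}+G_{a+1}),\qquad G_a=(1-\vartheta_a)Y_a,\qquad G_0=S .\tag{2}$$

The solution with $\|Y_a\|_1=o(a)$ is unique, because for $S=0$ the norm is convex in $a$ and vanishes at $a=0$. It is given by the iteration series, which acts on $s\star S$ with positive kernels that decrease with $\vartheta$.

The cases $\vartheta_a=0$ and $\vartheta_a=(a+1)^{-2}$ are explicit [4]. For $S\ge0$ and $\vartheta_a\le(a+1)^{-2}$ they give

$$\Pi_a\star S\le Y_a\le K_a\star S,\qquad \Pi_a=\frac{2u^3(a+1)^2}{\pi(\Lambda^2+a^2u^2)(\Lambda^2+(a+2)^2u^2)} .\tag{3}$$

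If $\vartheta$ is even, all these comparisons also hold on $\Lambda>0$ for odd sources that are nonnegative there. The reason is that $s(\Lambda-\Lambda')\ge s(\Lambda+\Lambda')$ for $\Lambda,\Lambda'>0$.

The masses $d_a=\int G_a\,d\Lambda$ have second difference $2\int\vartheta_aY_a$. For $S\ge0$ they are bounded and convex, so they decrease to a limit $M$. By linearity, for any $S$,

$$d_a=M+\sum_{a'>a}2(a'-a)\int\vartheta_{a'}Y_{a'}\,d\Lambda .\tag{4}$$

For $S\ge0$, $S\ne0$ and $\vartheta_a<1$, there are three consequences.

(i) If $\vartheta_a\ge(a+C)^{-2}$, then $M=0$. Otherwise $\int Y_a\ge M$ would make the sum diverge.

(ii) If $\vartheta_a$ decays exponentially, then $M>0$. Indeed, $\int Y_{a'}\le d_a$ gives $M\ge d_a/2$ for large $a$.

(iii) For any $a_0$, whether $M$ vanishes depends only on the fillings with $a>a_0$, and $M=0$ persists if these increase. This holds because the part $a>a_0$ is itself a chain, with the everywhere positive source $G_{a_0}$.

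### B. Dressing

For $|\Lambda|<1$, let $k_+=\arcsin\Lambda$, $k_-=\pi-k_+$, $\gamma=\sqrt{1-\Lambda^2}$ and $\omega=1/\pi\gamma$. To a function $f(k)$ we associate $\hat f(\Lambda)=[f(k_+)+f(k_-)]/\gamma$. The functions $\gamma$, $\omega$ and $\hat f$ are set to zero for $|\Lambda|\geq1$.

The dressing equations [4–6] for a bare function $b(k)$ can be written as

$$X_0(k)=b(k)+\cos k\;g(\sin k),\qquad g=N_+S_++N_-S_- ,$$
$$S_+=\widehat{\vartheta_0X_0},\qquad S_-=\widehat{(1-\vartheta_0)X_0}.\tag{5}$$

Here $X_{\pm a}$ solves Eq. (2) with fillings $\vartheta_{\pm a}$ and source $S_\pm$. For each of the two chains,

$$NS=s\star(K_1\star S-G_1)=\sum_aK_a\star(\vartheta_aY_a).$$

The iteration series shows that the kernel of $N$ is symmetric, increases with $\vartheta$, and lies between $0$ and $W$.

Let $P$ be the solution for $b=1/2\pi$ and $Q$ the solution for $b=\sin k/\pi$. The total densities are $P_a$, and the dressed velocities are $v_a=Q_a/P_a$. Appendix B shows that for all fillings

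$$0<p_*\le P_0\le1/\pi,\qquad |Q_a|\le CP_a ,\tag{6}$$

where $p_*$ and $C$ depend only on $u$.

Write $M[X]$ for the limit $M$ of the $k$-$\Lambda$ chain of $X$. Since $\int P_0\,dk=1$ and $\int Q_0\,dk=0$, Eq. (4) at $a=0$ gives the particle density and current as

$$1-n=M[P],\qquad j_n=-M[Q].\tag{7}$$

### C. Solution on a ray

Put $F=Q-\xi P$. The GHD solution has $\vartheta=\vartheta^{\rm L}$ where $F\ge0$ and $\vartheta=\vartheta^{\rm R}$ elsewhere [1,2,5]. Hence $F$ solves Eq. (5) with $b=(2\sin k-\xi)/2\pi$ and with $\vartheta F$ replaced by $\vartheta^{\rm L}[F]^+-\vartheta^{\rm R}[F]^-$. This nonlinear system has a unique solution (Appendix B).

The difference of two such solutions obeys the linear system, with fillings $\bar\vartheta$ given by difference quotients. These lie between $\vartheta^{\rm L}$ and $\vartheta^{\rm R}$. Therefore

$$F(\xi)-F(\xi')=(\xi'-\xi)\bar P,\qquad \bar P=P[\bar\vartheta]\ge0 .\tag{8}$$

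We also introduce

$$\Omega(\xi)=j_n+\xi(1-n)=-M[F].\tag{9}$$

The continuity equation identifies $\Omega$ with the integrated hole density $\int_{-\infty}^\xi(1-n)\,d\xi'$.

## IV. The clogged region at arbitrary temperature

### A. Existence

Let $V_{\rm L}=\min_kv_0^{\rm L}(k)$. Since $v_0(-\pi/2)=-2$, we have $V_{\rm L}\le-2$. For $\xi\le V_{\rm L}$ all components of $Q^{\rm L}-\xi P^{\rm L}$ are nonnegative, so the state is the left one. For $\delta=\xi-V_{\rm L}>0$, Eq. (8) gives

$$F_0=F_0^{\rm L}-\delta\bar P_0,\qquad F_0^{\rm L}=P_0^{\rm L}(v_0^{\rm L}-V_{\rm L})\ge0 .\tag{10}$$

This is negative near the minimum of $v_0^{\rm L}$, so $V_{\rm L}$ is the left light cone.

Define

$$I^+=\int(1-\vartheta_0^{\rm L})[F_0]^+dk,\qquad I^-=\int(1-\vartheta_0^{\rm R})[F_0]^-dk,\qquad\varepsilon=e^{-\pi/u}.$$

At fixed $\Lambda$, any two values of $s(\Lambda-\sin k)$ have ratio at least $\varepsilon$. Thus $I^-<\varepsilon I^+$ makes $s\star S_-$ positive everywhere, and every $k$-$\Lambda$ string then has its left filling. Likewise, $I^+<\varepsilon I^-$ gives every such string its right filling. From (i), (ii) and Eqs. (1), (6) and (7),

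$$I^-<\varepsilon I^+\ \Rightarrow\ n=1,\ j_n=0;\qquad\quad I^+<\varepsilon I^-\ \Rightarrow\ n<1 .\tag{11}$$

Let $n_h=\int(1-\vartheta_0^{\rm L})P_0^{\rm L}dk>0$ be the density of real-$k$ holes in the left state. By parity, $\int(1-\vartheta^{\rm L}_0)F_0^{\rm L}dk=|V_{\rm L}|n_h$.

The quantity $\varepsilon I^+-I^-$ is the integral of a nondecreasing function of $F_0$ with slope at most one. Since $\int\bar P_0\,dk=1$, it is at least $\varepsilon|V_{\rm L}|n_h-\delta$. We conclude that

$$\boxed{n(\xi)=1,\quad j_n(\xi)=0\qquad\text{for }V_{\rm L}<\xi<V_{\rm L}+2e^{-\pi/u}n_h .}\tag{12}$$

This holds for every $u$, $\beta_{\rm L}$ and $B_{\rm L}$. It uses no property of the right fillings.

The same argument for $S_+$ shows that all $\Lambda$ strings keep their left fillings for $\delta<2\varepsilon(1-n_h)$. If $B_{\rm L}=0$, then $\vartheta_a^{\rm L}\ge(a+1)^{-2}$ (Appendix A). By (i), the magnetization and the spin current vanish on that interval.

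### B. The edge and stationary clogging

By Eq. (1), $\vartheta^{\rm R}_{-a}\le\vartheta^{\rm L}_{-a}$ beyond some $a_0$. Since $F$ decreases with $\xi$, these strings satisfy $\vartheta(\xi')\le\bar\vartheta\le\vartheta(\xi)$ for $\xi<\xi'$.

Property (iii) and Eq. (8) then give a single finite edge $\xi_c$:

- For $\xi<\xi_c$, we have $n=1$ and $j_n=\Omega=0$.
- For $\xi>\xi_c$, we have $n<1$ and $\Omega>0$.

Equation (8) also shows that $\Omega$ is continuous, so $\Omega(\xi_c)=0$.

At $\xi=0$ we have $\int F_0\,dk=0$, so $[F_0]^+$ and $[F_0]^-$ have equal nonzero integrals. Equation (11) and the continuity of $I^\pm$ in $\xi$ give

$$\max_k(1-\vartheta_0^{\rm R})<e^{-\pi/u}\min_k(1-\vartheta_0^{\rm L})\quad\Rightarrow\quad\xi_c>0 .\tag{13}$$

The stationary charge current then vanishes exactly. By Eq. (A3), the condition holds for any left state if $|\mu_{\rm R}|<\Delta$ and $\beta_{\rm R}$ is large enough, with $\Delta$ defined in Eq. (15). This proves the absence of stationary charge current seen for cold right reservoirs in Ref. [7].

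### C. Energy current

For $0<\delta<2\varepsilon\min(n_h,1-n_h)$, only $\vartheta_0$ differs from its left value. Appendix C derives

$$j_e=\int_{F_0<0}(\vartheta_0^{\rm L}-\vartheta_0^{\rm R})\,Q_0(k)\,[2\cos k+D(\sin k)]\,dk .\tag{14}$$

The function $D$ depends only on the left state, and $D>2u$ if $B_{\rm L}=0$. On the domain of integration $Q_0<\xi P_0<0$.

Hence for $u\ge1$ and $B_{\rm L}=0$, the energy current is nonzero on this whole interval whenever $\vartheta_0^{\rm L}-\vartheta_0^{\rm R}$ has a fixed strict sign. This includes expansion into the vacuum at every temperature.

## V. Width at low temperature

Set $B_{\rm L}=0$, fix $u$ and the right state, and let $T=1/\beta_{\rm L}\to0$. We show that

$$\boxed{\xi_c-V_{\rm L}\asymp T^{1/3}e^{-2\Delta/3T},}\qquad\Delta=2u-2+4\int_0^\infty\frac{J_1(p)\,dp}{p(1+e^{2up})},\tag{15}$$

where $2\Delta>0$ is the Lieb–Wu gap [3].

Appendix D proves that, uniformly for small $T$,

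$$n_h\asymp T^{1/2}e^{-\Delta/T},\qquad F_0^{\rm L}(k)\asymp(k-k_*)^2,\tag{16}$$

where $k_*$ minimizes $v_0^{\rm L}$. For small $\delta$, Eqs. (6) and (10) then give

$$I^-\asymp\delta^{3/2},\qquad\left(|V_{\rm L}|-\frac{\delta}{\pi p_*}\right)n_h\le I^+\le|V_{\rm L}|n_h .$$

The two implications in Eq. (11) place the edge at $\delta^{3/2}\asymp n_h$, which is Eq. (15).

The activation energy is therefore $2\Delta/3$. For $u=2$, $\Delta\approx2.34$ and $e^{2\Delta/3}\approx4.8$. This can be compared with the base $5.76$ fitted, without a power-law prefactor, in Ref. [6].

## VI. Onset of doping

Let $\alpha\approx2.5434$ be the unique root in $(2,3)$ of $\alpha\cot\pi\alpha+\cot(\pi/\alpha)=0$. For all the initial states of Sec. II, as $\delta\downarrow0$,

$$\boxed{\Omega(\xi_c+\delta)=\delta^{\alpha-1+o(1)} .}\tag{17}$$

Suppose in addition that $\vartheta^{\rm R}_{-a}\le\vartheta^{\rm L}_{-a}$ for all $a$. This is true for the vacuum on the right, and for every right state when $\beta_{\rm L}=0$. Then

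$$\boxed{1-n(\xi_c+\delta)=\delta^{\alpha-2+o(1)},\qquad\alpha-2\approx0.5434 .}\tag{18}$$

By Eq. (9), $|j_n|$ has the same exponent if $\xi_c\ne0$. The rest of this section proves these two statements.

### A. Continuum limit

We regard $z=(\Lambda/u,a)$ as a point of the upper half-plane, with polar coordinates $(r,\varphi)$. The symbol $\int dz$ includes the sum over $a$.

We consider the $k$-$\Lambda$ chains of $F(\xi)$ for $\xi$ near $\xi_c$, and the chain of $\bar P$ between $\xi_c$ and $\xi_c+\delta$. For each chain define

$$H(\ell)^2=\int_{\ell<r<2\ell}\frac{G^2}{r^2}\,dz,\qquad2^{-\lambda(\ell)}=\frac{H(2\ell)}{H(\ell)},\qquad\bar d(\ell)=\frac1\ell\sum_{\ell\le a<2\ell}d_a .$$

Thus $H$ is the amplitude at scale $\ell$, and $\lambda$ is its decay rate.

The odd part of $F$ provides a lower bound. Reflection of the rapidities preserves $\vartheta^{\rm L}$ and $\vartheta^{\rm R}$. So $F(w)-F(-w)=2Q[\tilde\vartheta](w)$, where the difference quotients $\tilde\vartheta$ are even. Equation (B2) and the odd version of Eq. (3) give

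$$F_{-a}(\Lambda)-F_{-a}(-\Lambda)\ge c\,\Pi_a\star(\Lambda\omega)\ge0\qquad(\Lambda>0).\tag{19}$$

The middle term is of order $r^{-3}$ for $\Lambda/u\asymp a$. Together with Eqs. (3) and (6), this gives the uniform bounds

$$c\ell^{-3}\le H_F\le C\ell^{-1},\qquad c\ell^{-2}\le H_{\bar P}\le C\ell^{-1}\tag{20}$$

for large $\ell$.

A *scaling limit* is a limit $U$ of $G(\ell z)/H(\ell)$ as $\ell\to\infty$, where the chain may vary with $\ell$. Scaling limits vanish on $z_2=0$ and decay at infinity. Those of $F$ solve the free-boundary problem

$$\nabla^2U=2[U]^+/z_2^2 .\tag{21}$$

Appendix F shows that its homogeneous solutions $r^{-\lambda}f(\varphi)$ with $0<\lambda\le3.1$ are, up to positive factors:

- $\lambda=1$, with $f=-\sin\varphi$;
- $\lambda=2$, with $f=\sin^2\varphi$;
- $\lambda=\alpha$, with $f=f_*(\varphi)$ or $f_*(\pi-\varphi)$.

The function $f_*$ is positive for $\varphi<\varphi_0=\pi-\pi/\alpha$ and negative beyond. The linearized equation

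$$\nabla^2U=2\,\Theta(\varphi_0-\varphi)\,U/z_2^2\tag{22}$$

has lowest degree $\alpha-1$, with positive $f$. Its next degree is $\alpha$.

Appendix E proves three facts. Here $\|U\|$ is the $L^2(d\varphi)$ norm on a semicircle.

(a) Scaling limits exist along subsequences. For Eqs. (21) and (22), $\log\|U\|$ is convex in $\log r$, and it is affine only where $U$ is homogeneous.

(b) Suppose that $\lambda_0$ is not the degree of a homogeneous solution of the limit equation. Then, uniformly for large $\ell$, $\lambda(\ell)\le\lambda_0$ implies $\lambda(2\ell)\le\lambda_0$.

(c) For $\ell'\ge\ell$ we have $H(\ell')\le C(\ell/\ell')^{3/4}H(\ell)$. Also $|\bar d(\ell)|\le C\ell H(\ell/2)$. Along a scaling limit defined on all of $r>0$, $\bar d/\ell H\to u\int_{1<z_2<2}U$.

### B. The solution at the edge

Fix $\xi$. The sequence $\lambda(2^j)$ is bounded below by (c), and its lower limit is at most $3$ by Eq. (20). By (b) it converges. By (a) the limit is $1$, $2$ or $\alpha$, and every scaling limit is a corresponding homogeneous solution.

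For $\xi>\xi_c$ we have $\bar d\to-\Omega\ne0$, so (c) forces the limit $1$. We now exclude $1$ and $2$ at $\xi_c$.

Since $\vartheta F\ge-\vartheta^{\rm R}|F|$, Eqs. (1) and (4) give

$$d_a\ge-\Omega-O(e^{-ca}).\tag{23}$$

At $\xi_c$, the negative profile with $\lambda=1$ would give $\bar d\le-c\ell H\le-c\ell^{-2}$. This contradicts Eq. (23), because $\Omega(\xi_c)=0$.

Suppose next that the limit at $\xi_c$ is $2$. The projection $\int_{\ell<r<2\ell}G\sin\varphi\,dz$ is then positive for all large $\ell$. At $\xi_c+\delta$ it is eventually negative. By continuity it vanishes at a scale that diverges as $\delta\to0$.

Apply (b) with $\lambda_0$ arbitrarily close to $2$. The scaling limit at these scales is then defined on all of $r>0$, and by (a) its decay rate is at most $2$ everywhere. It is also orthogonal to $\sin\varphi$ on some semicircle. On that semicircle, Green's formula gives

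$$-\int_0^\pi U\,r\partial_rU\,d\varphi=\int_{\rm exterior}\left(|\nabla U|^2+\frac{2([U]^+)^2}{z_2^2}\right)dz>2\|U\|^2 .$$

The gradient term is at least $2\|U\|^2$ by the Dirichlet principle, since the first harmonic is absent. The second term is positive, since $U$ changes sign. So the decay rate exceeds $2$, a contradiction.

Denoting the chain $F(\xi_c)$ by the subscript $c$, we have shown that

$$H_c(\ell)=\ell^{-\alpha+o(1)} .\tag{24}$$

Equation (19) fixes the orientation, so the scaling limit is a positive multiple of $r^{-\alpha}f_*(\varphi)$.

### C. Moving away from the edge

By Eq. (8), the chain at $\xi_c+\delta$ has $G=G_c-\delta G_{\bar P}$. Let $\ell_\delta$ be the first large dyadic scale at which

$$\delta H_{\bar P}>H_c/\log(1/\delta).$$

By Eqs. (20) and (24), $\delta^{-c}\le\ell_\delta\le\delta^{-C}$.

For $1\ll\ell\ll\ell_\delta$, the chains $F(\xi_c)$ and $F(\xi_c+\delta)$ have the same scaling limit, which vanishes only on the ray $\varphi=\varphi_0$. Thus $\ell^2\bar\vartheta\to\Theta(\varphi_0-\varphi)/z_2^2$ in measure. The scaling limits of $\bar P$ in this range therefore solve Eq. (22).

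By Eq. (20), $\lambda_{\bar P}\le2.1$ at some large dyadic scale that is bounded independently of $\delta$. By (b), this persists for $\ell\ll\ell_\delta$. Expand a scaling limit in the modes of Eq. (22). Any mode of degree at least $\alpha$ would violate the bound $2.1$ as $r\to0$, so only the positive lowest mode occurs.

Hence $\lambda_{\bar P}\to\alpha-1$ uniformly for $1\ll\ell\ll\ell_\delta$. At a dyadic scale $\ell\asymp\ell_\delta/\log(1/\delta)$ we obtain

$$H_{\bar P}(\ell)=\ell^{1-\alpha+o(1)},\qquad\bar d_{\bar P}(\ell)\asymp\ell H_{\bar P}(\ell).$$

The inequality defining $\ell_\delta$ fails at $\ell$ and holds at $\ell_\delta$, while $H_{\bar P}(\ell_\delta)\le CH_{\bar P}(\ell)$ by (c). With Eq. (24), these facts give

$$\ell=\delta^{-1+o(1)},\qquad\bar d_{\bar P}(\ell)=\delta^{\alpha-2+o(1)} .$$

The upper bound in Eq. (17) follows from $\Omega=\delta M[\bar P]\le\delta\,\bar d_{\bar P}(\ell)$.

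For the lower bound, compare the tail of the chain of $\bar P$ with the chain $\vartheta_a=(a+1)^{-2}$, whose masses are proportional to $1/(a+1)$. This shows that $(a+1)d_a$ is nondecreasing. Take $\ell'=\delta^{-1-\eta}$ with any fixed $\eta>0$. Equation (23), fact (c) and Eq. (24) give

$$\Omega\ge\delta\,\bar d_{\bar P}(\ell')-\bar d_c(\ell')-O(e^{-c\ell'})\ge\delta^{\alpha-1+\eta+o(1)}-\delta^{(1+\eta)(\alpha-1)+o(1)} .$$

The first term dominates because $\alpha>2$. Letting $\eta\to0$ proves Eq. (17).

Finally, suppose that $\vartheta^{\rm R}_{-a}\le\vartheta^{\rm L}_{-a}$ for all $a$. Then $\vartheta(\xi')\le\bar\vartheta\le\vartheta(\xi)$ along the whole chain, and the three sources are comparable by Eq. (6). Hence for $\xi<\xi'$,

$$c\,[1-n(\xi)]\le\frac{\Omega(\xi')-\Omega(\xi)}{\xi'-\xi}\le C\,[1-n(\xi')].$$

Applying this to the intervals $(\xi_c,\xi_c+\delta)$ and $(\xi_c+\delta,\xi_c+2\delta)$ proves Eq. (18).

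## VII. Conclusions

Within GHD, a half-filled reservoir at any nonzero temperature is bordered by a region without charge current. The region has a single edge, and it contains the stationary state under condition (13). At low temperature and zero field its width is activated with one third of the Mott gap.

At the edge, a ray in the plane of rapidity and string length separates the long strings that come from the two reservoirs. This ray fixes the exponent $\alpha$, independently of the repulsion, the temperatures and the fields.

We have not determined the constant in Eq. (15) or removed the $o(1)$ terms in Eqs. (17) and (18). The sign of the energy current is proved only under the conditions of Sec. IV C.

## Appendix A: Bounds on thermal fillings

Let $\eta=\vartheta^{-1}-1$ and $L^\pm_a=\log(1+\eta_{\pm a})$. The thermodynamic Bethe ansatz equations [4] are

$$\log\eta_0=\beta\kappa+s\star(L_1^--L_1^+),\qquad\log\eta_{\pm a}=s\star(L^\pm_{a-1}+L^\pm_{a+1}),\tag{A1}$$

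where the convolution in the first equation is evaluated at $\sin k$, and

$$\kappa=-2\cos k-2u-4(W\star\gamma)(\sin k),\qquad L_0^-=\log\frac{1+\eta_0(k_-)}{1+\eta_0(k_+)},\qquad L_0^+=L_0^--4\beta\gamma .$$

As $a\to\infty$, $L_a^-/a\to2y$ with $y=\beta|\mu|$, and $L_a^+/a\to2\beta|B|$, uniformly in $\Lambda$. Since $\eta_0(k_-)=e^{4\beta\gamma}\eta_0(k_+)$, we have $0\le L_0^-\le4\beta$ and $L_0^+\le0$.

The string equations have the constant solutions $e^{L_a}=\sinh^2[(a+\nu)y]/\sinh^2y$. By the mean value theorem, the difference of $\log\eta$ between two solutions obeys a chain (2), with source equal to the difference of $L_0$. This difference is $o(a)$ in the supremum norm, so it is again given by the positive iteration series. Therefore

$$\frac{\sinh^2(a+1)y}{\sinh^2y}\le1+\eta_{-a}\le\frac{\sinh^2(a+\nu)y}{\sinh^2y}\qquad\text{if}\quad e^{L_0^-}\le\frac{\sinh^2\nu y}{\sinh^2y}.\tag{A2}$$

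This proves Eq. (1). In the same way, $1+\eta_a\le(a+1)^2$ at $B=0$.

Let $\bar\eta=\max\eta_0$ and choose $\nu$ so that $\sinh^2\nu y=(1+\bar\eta)\sinh^2y$. Then $1+\eta_{-1}\le4(1+\bar\eta)\cosh^2y$. Since $\int s=\frac12$, Eq. (A1) gives

$$\eta_0(k)\le2\cosh(\beta\mu)\sqrt{1+\bar\eta}\;e^{\beta\kappa(k)} .\tag{A3}$$

Appendix D shows that $\kappa\le-\Delta$. Thus $\bar\eta\to0$ as $\beta\to\infty$ if $|\mu|<\Delta$.

## Appendix B: Solvability and positivity

We have $X_0(k_\pm)/\gamma=\hat b/2\pm g$ and $S_++S_-=\hat b$. A change $g_1$ of $g$ therefore changes the right side of the equation for $g$ by

$$(N_+-N_-)\{[\vartheta_0(k_+)-\vartheta_0(k_-)]g_1\}.$$

Its $L^1$ norm is at most $\|W\|_1\|g_1\|_1=\|g_1\|_1/2$. So Eq. (5) is a contraction.

The same estimate holds for the nonlinear system, with difference quotients as fillings. Its chains converge under iteration, because successive differences are dominated by the series for $\vartheta=0$.

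For a linear function $l$ and $|\Lambda|<1$, we use the identity

$$\frac{l\omega}2-W\star(l\omega)=\frac1{4\pi u}\int_{|t|>1}\frac{l(t)\,dt}{\sqrt{t^2-1}\,\sinh(\pi|t-\Lambda|/2u)} .\tag{B1}$$

To derive it, write $W=\sum_{j\ge1}(-1)^{j+1}K_{2j}$. The function $\pi K_a\star(l\omega)$ is the real part, at $\zeta=\Lambda+iau$, of

$$\frac{l(\zeta)}{\sqrt{1-\zeta^2}}=\frac1\pi\int_{|t|>1}\frac{l(t)\,{\rm sgn}\,t\;dt}{\sqrt{t^2-1}\,(t-\zeta)},$$

where $t$ and $-t$ are taken together. Then sum under the integral, using $\sum_{j\in\mathbb Z}(-1)^j/(w-2iju)=\pi/[2u\sinh(\pi w/2u)]$.

For $P$ we have $\hat b=\omega$, and Eq. (B1) gives $W\star\omega<\omega/2$. If $0\le g\le\omega/2$, then $S_\pm\ge0$, so the next iterate lies between $0$ and $W\star\omega$. The fixed point obeys the same bounds.

This proves the first part of Eq. (6), with $p_*=\min(1/2\pi-\gamma\,W\star\omega)>0$. The second part follows from the boundedness of $Q_0$ and the positivity of the chains.

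For $Q$ we have $\hat b=2\Lambda\omega$, and the right side of Eq. (B1) is positive for $0<\Lambda<1$. For even fillings, the same argument on odd functions gives $0\le g\le\hat b/2$ there. Thus

$$S_-[Q]\ge2\Lambda\omega\,\min_k(1-\vartheta_0)\qquad(0<\Lambda<1).\tag{B2}$$

## Appendix C: Energy current

The bare energies are $e_0=-2\cos k-2u$, $e_{-a}=4K_a\star\gamma$ and $e_a=0$. With the string fillings fixed, the symmetry of $N_-$ gives

$$j_e={\rm const}-\int[2\cos k+D_0(\sin k)]\,\vartheta_0Q_0\,dk,\qquad D_0=2u+4N_-\gamma .$$

Define

$$A=N_+-N_-,\qquad\tau=\vartheta^{\rm L}_0(k_+)-\vartheta^{\rm L}_0(k_-),$$
$$w=2\gamma[\vartheta_0^{\rm L}(k_+)+\vartheta_0^{\rm L}(k_-)],\qquad\sigma=(\vartheta_0-\vartheta_0^{\rm L})Q_0 .$$

The deviation $g_1$ of $g$ from its left value satisfies $g_1=A(\tau g_1+\hat\sigma)$. Since $j_e^{\rm L}=0$,

$$j_e=-\int(w+\tau D_0)g_1\,d\Lambda-\int[2\cos k+D_0]\,\sigma\,dk .$$

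Let $D$ solve the contraction $D=D_0+A(w+\tau D)$. The symmetry of $A$ gives $\int(w+\tau D_0)g_1=\int(D-D_0)\hat\sigma$, which proves Eq. (14).

At $B_{\rm L}=0$ we have $\vartheta_a^{\rm L}\ge\vartheta_{-a}^{\rm L}$, so $A$ has a nonnegative kernel. Since $\tau\ge0$, iteration gives $D\ge D_0>2u$.

## Appendix D: Low-temperature estimates

Let the superscript $0$ denote the half-filled ground state, for which $g=W\star\hat b$. Differentiation gives $\kappa'=2\pi Q_0^0$. By Eq. (B1), $\kappa$ increases on $(0,\pi)$ and has the nondegenerate maximum $\kappa(\pi)=-\Delta$.

At $\mu=B=0$, Appendix A gives $L_1^-\ge L_1^+$, and Eq. (A3) gives $\bar\eta<5$. Hence $e^{\beta\kappa}\le\eta_0\le5e^{\beta\kappa}$. Laplace's method and Eq. (6) yield the first part of Eq. (16).

Next, $L_0^+\le\log6-4\beta\gamma$ and $L_2^+\le\log9$, so $\eta_1\to0$ pointwise. For both $P$ and $Q$, the term $G_1$ of the spin chain then tends to zero in $L^1$ by dominated convergence. That of the charge chain is $O(n_h)$. These terms enter $g$ through $s$, so $v_0^{\rm L}\to v_0^0$ in $C^2$.

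It remains to show that $v_0^0$ has a unique, nondegenerate minimum $V$. Consider $Q_0^0-\xi P_0^0$, for which $\hat b=(2\Lambda-\xi)\omega$. For $\xi\le-2$ it is nonnegative on the branch $k_+$. On the branch $k_-$ it equals $\gamma\phi(\Lambda)$, where $\phi$ is given by Eq. (B1) with $l=2t-\xi$.

For $\xi=-2$, $\phi(-1)=-(W\star\hat b)(-1)<0$. Hence $V<-2$, and the minimum is attained only in the interior of the branch $k_-$.

Set $\xi=V$, $\zeta=e^{\pi\Lambda/u}$ and $\chi=e^{\pi t/u}$. Then

$$\phi/\sqrt\zeta=\int d\varrho(\chi)/|\chi-\zeta| ,$$

where $d\varrho$ has the sign of $2t-V$. This sign changes once, at a point $\chi_0$.

Suppose that $\phi$ had three zeros $\zeta_i$, counted with multiplicity. Partial fractions would give

$$\int\frac{(\chi-\chi_0)\,d\varrho(\chi)}{\prod_i|\chi-\zeta_i|}=0 ,$$

which is impossible because the integrand is positive. So the nonnegative function $\phi$ has exactly one zero, of order two. The $C^2$ convergence then gives the second part of Eq. (16).

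## Appendix E: Scaling limits

**Compactness.** Let $(\mathcal TG)_a=s\star(G_{a-1}+G_{a+1})$, with $G_0$ set to zero. This operator is symmetric, and the chain reads

$$(\mathcal T-1)G=\vartheta Y-\delta_{a1}\,s\star S .$$

Let $\chi$ be a smooth radial function that rises from $0$ to $1$ strictly inside $\ell<r<2\ell$. Then

$$\langle\chi G,(1-\mathcal T)\chi G\rangle=\langle\chi^2G,(1-\mathcal T)G\rangle+\tfrac12\iint\mathcal T\,(\chi-\chi')^2GG'\le CH(\ell)^2,\tag{E1}$$

where primes denote values at the second point.

The first term on the right is at most $O(e^{-c\ell})$, because $YG\ge0$ and $S$ has bounded support. The second is at most $CH^2+O(e^{-c\ell})$, because $s$ decays exponentially. Equation (20) absorbs the exponential errors. An auxiliary cutoff at infinity can be removed since $|G|\le C/r$.

On functions odd in $a$, the symbol of $1-\mathcal T$ is

$$1-\frac{\cos q}{\cosh up}\ge c\,[\min(1,p^2)+q^2]\qquad(|q|\le\pi).$$

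So Eq. (E1) controls differences in both directions. The Poincaré and Hardy inequalities give

$$H(2\ell)\le CH(\ell),\qquad\int_{r>2\ell}G^2a^{-2}\,dz\le CH(\ell)^2 .\tag{E2}$$

By the Kolmogorov–Riesz theorem, a subsequence of $G(\ell z)/H(\ell)$ converges in $L^2$ on bounded sets with $r>1$ bounded away from $r=1$. The limit $U$ has zero boundary values, a finite Dirichlet integral at infinity, and $H_U(1)\le1$. If $\lambda(\ell/2^i)$ stays bounded above for each $i$, a diagonal argument extends the convergence to all of $r>0$.

On test functions, $\ell^2(\mathcal T-1)\to\frac12\nabla^2$. Hence $\nabla^2U=\mathcal VU$ with $0\le\mathcal V\le2/z_2^2$. For $F$, Eq. (1) identifies this with Eq. (21).

**Proof of (a).** Put $t=\log r$ and $J=\int(U_\varphi^2+r^2\mathcal VU^2)\,d\varphi$. In Eqs. (21) and (22), $J$ is a convex functional of $U$ with no explicit dependence on $t$, and $U$ minimizes $\int(\|U_t\|^2+J)\,dt$.

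Varying $t$ shows that $\|U_t\|^2-J$ is constant. The constant is zero, since both terms are integrable at infinity. For $h=\|U\|^2$ we obtain

$$h''=2\|U_t\|^2+2J=4\|U_t\|^2,\qquad hh''\ge(h')^2 ,$$

with equality only if $U_t\propto U$. This proves (a). It also gives $H_U(2)^2\le H_U(1)H_U(4)$, with equality only if $U$ is homogeneous on $1<r<8$.

**Proof of (b).** A sequence of counterexamples would give a limit with

$$H_U(1)\le1,\qquad H_U(2)\ge2^{-\lambda_0},\qquad H_U(4)\le2^{-\lambda_0}H_U(2).$$

These force equality in the preceding inequality. Then $U$ is homogeneous of degree $\lambda_0$, a contradiction.

**Proof of (c).** For every scaling limit, $|U|$ is subharmonic. Comparison with its harmonic extension gives $H_U(A)\le C_1/A$ for $A\ge2$, with a universal $C_1$. Fix a dyadic $A$ with $C_1/A<A^{-3/4}$. By compactness, $H(A\ell)\le A^{-3/4}H(\ell)$ for large $\ell$. Iteration and Eq. (E2) prove the first claim.

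By Eq. (E2) and the Schwarz inequality, an annulus of radius $\ell'\ge\ell$ contributes at most $C(\ell\ell')^{1/2}H(\ell'/2)$ to $\bar d(\ell)$. By the first claim, this is at most $C\ell H(\ell/2)(\ell/\ell')^{1/4}$. The dyadic sum converges uniformly, which proves the other two claims.

## Appendix F: Homogeneous solutions

The angular equation

$$f''+\lambda^2f=2[f]^+/\sin^2\varphi,\qquad f(0)=f(\pi)=0,$$

is an eigenvalue problem of Fučík type [13]. Each interval on which $f<0$ has length $\pi/\lambda$. A positive interval starting at $\varphi=0$ carries a multiple of

$$f_\lambda=\cot\varphi\,\sin\lambda\varphi-\lambda\cos\lambda\varphi .$$

By Sturm comparison, the first zero $\varphi_1(\lambda)$ of $f_\lambda$ decreases with $\lambda$. It equals $\pi$ at $\lambda=2$ and $\pi/2$ at $\lambda=3$.

A single interval gives $\lambda=1$ or $\lambda=2$.

Two intervals require $\varphi_1(\lambda)+\pi/\lambda=\pi$, which has one root $\alpha$, lying in $(2,3)$. The condition $f_\alpha(\pi-\pi/\alpha)=0$ is $\alpha\cot\pi\alpha+\cot(\pi/\alpha)=0$. The left side of this equation is strictly decreasing on $(2,3)$. Matching derivatives fixes $f_*$ up to a positive factor.

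A positive interval has length at least $\pi/\sqrt{\lambda^2-2}$. Three or more intervals therefore require $2/\lambda+1/\sqrt{\lambda^2-2}\le1$, which implies $\lambda>3.1$.

The growing function $r^\alpha f_*$ also solves Eq. (21), and it is $C^2$ in the open half-plane. Its derivative with respect to $z_1$ solves Eq. (22) and has the form $r^{\alpha-1}f(\varphi)$.

On $(0,\varphi_0)$, this $f$ is a positive multiple of $f_{\alpha-1}$, whose first zero lies beyond $\varphi_0$. On $(\varphi_0,\pi)$, it is a positive multiple of $\sin[(\alpha-1)(\pi-\varphi)]$. So $f$ has no node, and it is the lowest angular mode of Eq. (22), with degree $\alpha-1$. The function $f_*$ solves the same linear problem with one node, so it is the second mode.
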